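\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Negative Mass in Correlated Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Masatlioglu, and Turansick show that a random joint choice rule satisfies marginality exactly when it is a signed mixture of pairs of choice functions, and that pairs of linear orders suffice. We study how much negative mass such a mixture needs. When the agents have $n\le m$ alternatives, the worst case over linear orders has order $3^{n+m}$. It has order $n$ when the Block-Marschak polynomials are non-negative. In that case we bound the mass by an index of either marginal, which vanishes exactly when the marginal has a unique random utility representation. Allowing arbitrary choice functions does not change the exponent, as mass $n^{1-o(1)}$ can still be necessary. For a fixed number $k$ of agents, the worst case over linear orders under non-negativity has the order of the product of the $k-1$ smallest numbers of alternatives.
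\end{abstract}
\maketitle

\section{Introduction}

Two people who never interact can make correlated choices, because both may respond to something the analyst does not see. Commuters in the same town, for instance, tend to leave their bicycles at home on the same days. If a latent variable is the only link between two agents, then the choice frequencies of each cannot depend on the menu offered to the other. \citet{cmt}, henceforth CMT, call this property \emph{marginality}.

The main result of CMT is that marginality is equivalent to a latent variable representation in which some states may have negative probability. Each state specifies a choice function for each agent, and these can be taken to maximize linear orders. Negative probabilities cannot always be avoided, even if the joint Block-Marschak polynomials are non-negative. CMT show that they can be avoided if, in addition, the marginal choices of one agent have a unique random utility representation. This last hypothesis is restrictive. With four or more alternatives, it fails for every distribution over preferences with full support.

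These results do not say how far the data can be from a true latent variable model. We measure this by the smallest total negative weight in a representation, which we call the \emph{negative mass} of the data. Our goal is to find how large it can be.

Our first result concerns marginality alone. If the agents have $n$ and $m$ alternatives, the negative mass needed over pairs of linear orders is of order $3^{n+m}$ in the worst case. This remains so when both marginals have unique random utility representations.

Our second result adds non-negativity of the Block-Marschak polynomials and makes no uniqueness assumption. The negative mass is then at most an explicit index of either marginal. The index is zero exactly under the uniqueness hypothesis of CMT, so their sufficient condition is a special case. For an agent with $n\ge3$ alternatives it is at most $n-3$, however many alternatives the other agent has.

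Our third result is the main one, and shows that this linear rate is optimal. With $n$ alternatives for each agent, there are rules satisfying both axioms that need negative mass at least $(1/12-o(1))n$ over linear orders. There are also such rules that need mass $n^{1-o(1)}$ when arbitrary choice functions are allowed. Our fourth result gives the optimal rate over linear orders for any fixed number of agents, whatever their numbers of alternatives.

Negative mass has an interpretation in terms of populations. Suppose that pairs of agents who follow a given rule make up a share $\alpha$ of a population, and that the other pairs are separable and rational. If the rule satisfies both axioms and $\alpha\le 1/(n-2)$, the other pairs can be chosen so that the aggregate data are separable and rational. For some rules satisfying both axioms, a share of order $1/n$ is already inconsistent with this, whatever the other pairs do.

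We discuss related work next. Section~\ref{sec:model} sets out the model. Section~\ref{sec:marg} treats marginality alone, and Section~\ref{sec:rum} adds non-negativity. Section~\ref{sec:worst} gives the optimal rates, and Section~\ref{sec:conc} concludes.

\subsection{Related Literature}

The random utility model is due to \citet{bm} and was characterized by \citet{falmagne}. We use the flow representation of \citet{fiorini}, which CMT extend to two agents. \citet{fishburn} gives an example in which the model is not identified, and \citet{turansick22} characterizes when it is. \citet{dogan} obtain signed representations for a single agent.

The closest work is CMT, whose Theorems 1, 2, and 3 are the three representation results described above. \citet{li} shows that the two axioms suffice for separable random utility when all agents but one have three alternatives. \citet{kapg} characterize the dynamic model using tensor products of cones. \citet{kpa} characterize separability through extensions to replicas of one agent, and they relate the sufficiency of the product restrictions to uniqueness of representations. These papers concern whether the negative mass is zero. We know of no earlier work on its rate of growth under the random utility axioms.

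In physics, marginality is called no-signalling, and the counterexample of CMT is a version of the box of \citet{pr}. Signed representations of no-signalling distributions appear in \citet{dklr}, \citet{ab}, and \citet{as}. Negative mass is the analogue of the robustness of \citet{vt}, and is dual to the largest violation of a Bell inequality. \citet{apv} show that with $N$ inputs and $K$ outputs this violation is $O(\min\{N,\sqrt{NK}\})$, and that it can be of order at least $N/\log N$ when $K=N$. Together with the familiar lower bound of order $\sqrt N$ for binary outputs, this settles one version of our problem up to polynomial factors. Under marginality alone, with $n$ alternatives for each agent, the worst case over arbitrary choice functions is about $2^{n/2}$.

These bounds do not account for rationality or non-negativity. Our upper bound resembles the $O(N)$ bound, with the $n$ positions in a ranking replacing the exponentially many menus. Our lower bounds use random games, a standard device in that literature. The difficulty lies in fitting a game into rankings of few alternatives. Disjoint menus use $NK$ alternatives, and so give a violation of at most $O(\sqrt n)$. One of our two constructions uses the sphere argument of \citet{behrend}, in the spirit of \citet{rs}.

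\section{The Model}\label{sec:model}

\subsection{The Data}
Let $X$ and $Y$ be finite sets with $|X|=n$ and $|Y|=m$. A \emph{menu} is a nonempty subset of one of them. We write $[N]=\{1,\dots,N\}$, and $\Z_K$ for the integers modulo $K$.

\begin{definition}
A \emph{random joint choice rule} $p$ assigns to each pair of menus $A\subseteq X$ and $B\subseteq Y$ a probability distribution $p(\cdot,\cdot|A,B)$ on $A\times B$. Its \emph{Block-Marschak polynomials} are the unique numbers $q(x,y|A,B)$, for $x\in A$ and $y\in B$, such that
\begin{equation}\label{eq:bm}
p(x,y|A,B)=\sum_{A'\supseteq A}\ \sum_{B'\supseteq B}q(x,y|A',B').
\end{equation}
\end{definition}

We use the two axioms of CMT.

\begin{axiom}[Marginality]
The sum $p_1(x,A)=\sum_{y\in B}p(x,y|A,B)$ does not depend on $B$, and the sum $p_2(y,B)=\sum_{x\in A}p(x,y|A,B)$ does not depend on $A$.
\end{axiom}

\begin{axiom}[Non-negativity]
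Every Block-Marschak polynomial of $p$ is non-negative.
\end{axiom}

We call a rule \emph{admissible} if it satisfies both axioms.

\subsection{Signed Representations}
Let $\cC(X)$ be the set of choice functions on the menus of $X$. Let $\cL(X)$ be the set of linear orders of $X$. We identify an order with the choice function that maximizes it, so that $\cL(X)\subseteq\cC(X)$.

\begin{definition}
A \emph{signed representation} of $p$ is a function $\pi:\cC(X)\times\cC(Y)\to\mathbb R$ such that
\[
p(x,y|A,B)=\sum_{(c_1,c_2)}\pi(c_1,c_2)\,\one\{c_1(A)=x,\ c_2(B)=y\}
\]
for all $x\in A\subseteq X$ and $y\in B\subseteq Y$. Its \emph{negative mass} is $\sum\max\{-\pi(c_1,c_2),0\}$. Let $\eta_\cC(p)$ be the least negative mass of a signed representation of $p$. Let $\eta_\cL(p)$ be the least negative mass of one supported on $\cL(X)\times\cL(Y)$.
\end{definition}

The weights in a representation sum to one. If its negative mass is $\eta$, then its total variation $\sum|\pi|$ is $1+2\eta$. Clearly $\eta_\cC\le\eta_\cL$. Theorems 1 and 2 of CMT say that each of these is finite exactly when marginality holds. In their terminology, $p$ is \emph{stochastically separable} if $\eta_\cC(p)=0$, and it is consistent with \emph{separable random utility} if $\eta_\cL(p)=0$. The latter property implies admissibility.

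Separating the positive and negative weights gives $p=(1+\eta)p^+-\eta p^-$, where $p^+$ and $p^-$ have representations without negative weights. Hence $1/(1+\eta_\cL(p))$ is the largest $\alpha\le1$ for which there is a rule $p'$ such that both $p'$ and $\alpha p+(1-\alpha)p'$ are consistent with separable random utility. The same holds for $\eta_\cC$ and stochastic separability.

\section{Negative Mass under Marginality}\label{sec:marg}

We begin with a quantitative form of the representation by linear orders. Proofs are in the appendix.

\begin{theorem}\label{thm:marg}
Let $n,m\ge2$.
\begin{enumerate}
\item Every rule $p$ satisfying marginality has $1+2\eta_\cL(p)\le 3^{n+m}$.
\item Some rule $p$ satisfying marginality has $1+2\eta_\cL(p)\ge3^{n+m-4}$. It can be taken to be stochastically separable, with marginals that each have a unique random utility representation.
\end{enumerate}
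\end{theorem}

The lower bound is attained by the following rule.

\begin{example}\label{ex:parity}
Fix a linear order for each agent, and let the agents observe the same fair coin. On heads, each maximizes her order on menus of odd size and its reverse on menus of even size. On tails, each does the opposite. Viewed alone, each agent appears to randomize equally between an order and its reverse.
\end{example}

Thus rational and identified marginals do not prevent the negative mass from being exponentially large. A restriction on joint choices is needed.

\section{Separable Random Utility without Uniqueness}\label{sec:rum}

Let $\rho$ be a single-agent random choice rule on $X$. Its Block-Marschak polynomials $f$ are defined by $\rho(x,A)=\sum_{A'\supseteq A}f(x,A')$. By \citet{falmagne}, $\rho$ has a random utility representation exactly when $f\ge0$. This holds for the marginals of an admissible rule, since the polynomials of $p_1$ are $q_1(x,A)=\sum_{y\in Y}q(x,y|A,Y)$.

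\begin{definition}
Suppose $f\ge0$. A menu $A$ is a \emph{merge set} if there are at least two ways to list $X\setminus A$ as $x_1,\dots,x_j$ so that $f(x_t,X\setminus\{x_1,\dots,x_{t-1}\})>0$ for every $t$. The \emph{branching index} of $\rho$ is
\[
\kappa(\rho)=\sum_{A\text{ a merge set}}\Big(\sum_{x\in A}f(x,A)-\max_{x\in A}f(x,A)\Big).
\]
\end{definition}

To interpret the index, reveal a random preference from the top down. Whenever the remaining alternatives form a merge set, guess the next one from that set alone. The index is the expected number of errors under the best guesses.

\begin{example}\label{ex:fishburn}
Let $\rho$ put probability $1/2$ on each of $a\succ b\succ c\succ d$ and $b\succ a\succ d\succ c$, as in \citet{fishburn}. The merge sets are $\{c,d\}$, $\{c\}$, and $\{d\}$. Only the first contributes, and $\kappa(\rho)=1/2$.
\end{example}

\begin{theorem}\label{thm:upper}
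Every admissible rule $p$ satisfies
\[
\eta_\cC(p)\le\eta_\cL(p)\le\min\{\kappa(p_1),\kappa(p_2)\}\le\sum_{j=2}^{\min\{n,m\}-2}\Big(1-\frac1j\Big).
\]
\end{theorem}

The idea is as follows. The data give a random utility model for the second agent conditional on any one step of the first agent's ranking. We extend each step to a full ranking and pair it with this conditional model. This overcounts the other steps, so we subtract one correction for each set of remaining alternatives. The corrections cancel against positive terms, except where rankings that have merged split again.

The next two propositions concern the role of the index. The first shows that uniqueness is the weakest condition on a single marginal under which the two axioms suffice.

\begin{proposition}\label{prop:zero}
Let $\rho$ have a random utility representation. The following are equivalent.
\begin{enumerate}
\item The representation is unique.
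\item $\kappa(\rho)=0$.
\item Every admissible $p$ with $p_1=\rho$ is consistent with separable random utility.
\item Every admissible $p$ with $Y=X$ and $p_1=p_2=\rho$ is stochastically separable.
\end{enumerate}
\end{proposition}

The equivalence of (1) and (2) restates the characterization of \citet{turansick22}, and the implication from (1) to (3) is Theorem 3 of CMT. The converse places their counterexample inside an arbitrary unidentified rule. The second proposition shows that the coefficient on $\kappa$ in Theorem~\ref{thm:upper} cannot be lowered, even for large $\kappa$ and arbitrary choice functions.

\begin{proposition}\label{prop:coef}
For every integer $t\ge1$ and every $\varepsilon>0$, there are sets $X,Y$ and an admissible rule $p$ with $\kappa(p_1)\le t$ and $\eta_\cC(p)\ge t-\varepsilon$.
\end{proposition}

\section{The Largest Failures of Separability}\label{sec:worst}

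The rules behind Proposition~\ref{prop:coef} use many alternatives. We now fix the numbers of alternatives. Let $H_\cL(n,m)$ and $H_\cC(n,m)$ be the suprema of $\eta_\cL$ and $\eta_\cC$ over admissible rules. By Theorem~\ref{thm:upper}, both are zero if $\min\{n,m\}\le3$.

\begin{theorem}\label{thm:main}
Let $4\le n\le m$.
\begin{enumerate}
\item As $n\to\infty$, uniformly in $m$,
\[
\Big(\frac1{12}-o(1)\Big)n\le H_\cL(n,m)\le n-3.
\]
\item For all sufficiently large $n$,
\[
n\cdot2^{-7(\log_2n)^{2/3}}\le H_\cC(n,m)\le n-3.
\]
\item $H_\cC(4,m)=H_\cL(4,m)=1/2$.
\end{enumerate}
\end{theorem}

Both lower bounds come from a coordination game. The agents receive questions $i$ and $j$, and must give answers $a$ and $b$ with $a+b=r(i,j)$ in a finite group. If $r$ is random and the group is large, then separable strategies win on few pairs of questions. We construct admissible rules that win on almost all of them.

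For the first part, a question is a position in the ranking. Three consecutive positions can carry one of nearly $n^2$ answers, while leaving the distribution of the remaining set unaffected by the answer. This makes room for about $n/3$ questions. The answers are read from the Block-Marschak polynomials, so the argument applies only to linear orders.

For the second part, an answer has to be the alternative chosen from a menu. We need $n^{1-o(1)}$ menus with $n^{1-o(1)}$ possible choices each, so the menus must overlap heavily. We take them to be products of translated spheres, and we use lexicographic preferences built from linear functions.

The first part extends to $k$ agents. A rule now gives a distribution on $A_1\times\dots\times A_k$ for each profile of menus. Marginality requires that summing out any one agent's choice removes the dependence on her menu. Non-negativity applies to the analogue of \eqref{eq:bm} with $k$ sums. Define $H_\cL(n_1,\dots,n_k)$ as before, using profiles of linear orders.

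\begin{theorem}\label{thm:many}
For every $k\ge2$ there is $c_k>0$ such that, whenever $4\le n_1\le\dots\le n_k$,
\[
c_k\,n_1\cdots n_{k-1}\le H_\cL(n_1,\dots,n_k)\le 2^{k-2}\,n_1\cdots n_{k-1}.
\]
\end{theorem}

\begin{remark}
CMT ask whether marginality and random maximization of a linear order on $X\times Y$ together imply separable random utility. They do not, because every admissible rule has such a representation. Draw $\succ$ from a random utility representation of $p_1$. For each $x$, with weak lower contour set $A$, draw an order $\succ_x$ of $Y$ from a representation of the polynomials $q(x,\cdot|A,\cdot)/q_1(x,A)$. This is the two-stage model of \citet{turansick24}. Rank pairs by $\succ$ first and by $\succ_x$ second. By \eqref{eq:bm}, the resulting choice probabilities are $p$. The lower bounds in Theorem~\ref{thm:main} therefore also hold for jointly rational rules satisfying marginality.
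\end{remark}

\section{Conclusion}\label{sec:conc}

We have determined the order of the negative mass needed to represent joint choice by linear orders. It is exponential in the numbers of alternatives under marginality, and linear in the smaller number once non-negativity is added. Under both axioms, it is controlled by a measure of how far either marginal is from being identified.

Two gaps remain. We have not found the leading constant for $H_\cL(n,n)$, which our bounds place between $1/12$ and $1$. For arbitrary choice functions we have found the exponent, but we do not know whether $H_\cC(n,n)$ is of order $n$.

\appendix
\section{Graphical Construction}

We use the directed graph of \citet{fiorini}. Its nodes are the subsets of $X$. For each $x\in A\subseteq X$ it has an edge $e=(x,A)$ from $A$ to $A\setminus\{x\}$. A \emph{full path} runs from $X$ to $\emptyset$. Full paths correspond to linear orders: the path of $\succ$ contains $(x,A)$ when $A$ is the weak lower contour set of $x$. The order chooses $x$ from a menu $A$ exactly when its path contains an edge $(x,A')$ with $x\in A\subseteq A'$. We identify any path with its indicator function on edges, so that concatenation is addition.

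For a real function $g$ on edges, write $g(A)=\sum_{x\in A}g(x,A)$ for the outflow at a node $A$, and $g(E)=\sum_{e\in E}g(e)$ for a set of edges $E$. We call $g$ a \emph{flow} if inflow equals outflow at every node other than $X$ and $\emptyset$. Its \emph{value} is $g(X)$. A \emph{unit flow} is a non-negative flow of value one. We use the standard fact that a non-negative flow is a non-negative combination of full paths, with total weight equal to its value.

We view $q$ as a function $q(e,e')$ of an edge for $X$ and an edge for $Y$. Write $(g\otimes g')(e,e')=g(e)g'(e')$. A pair of orders with paths $P$ and $P'$ has Block-Marschak polynomials $P\otimes P'$. Thus weights $\pi$ on pairs of orders represent $p$ exactly when $q=\sum\pi(P,P')\,P\otimes P'$.

\section{Preliminary Results}

The first lemma is essentially Lemma 2 of CMT. Lemmas~\ref{lem:flow} and~\ref{lem:test} hold, with the same proofs, for any number of agents.

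\begin{lemma}\label{lem:flow}
A rule satisfies marginality if and only if $q$ is a flow in each argument. In that case $q(e,\cdot)$ has value $q_1(e)$. Any non-negative $q$ that is a flow in each argument and has $\sum_{x,y}q(x,y|X,Y)=1$ defines an admissible rule through \eqref{eq:bm}.
\end{lemma}

\begin{proof}
Let $g$ be a function on edges, and let $\rho(x,A)=\sum_{A'\supseteq A}g(x,A')$. The edges $(x,A')$ with $x\in A\subseteq A'$ are those that leave the family of supersets of $A$, and no edge enters this family. So $\sum_{x\in A}\rho(x,A)$ is the sum, over $A'\supseteq A$, of outflow minus inflow at $A'$. By downward induction on $A$, this sum is the same for all menus exactly when $g$ is a flow. It then equals $g(X)$.

Apply this to $g=\sum_{B'\supseteq B}q(\cdot,y|\cdot,B')$. By M\"obius inversion, all of these functions are flows exactly when every $q(\cdot,e')$ is a flow. The other argument is symmetric. The value of $q(e,\cdot)$ is $q_1(e)$ by the formula for $q_1$. For the last claim, \eqref{eq:bm} gives non-negative numbers whose sum at any pair of menus equals their sum at $(X,Y)$.
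\end{proof}

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item Let $\Phi$ be a linear function of $p$, or equivalently of $q$, and let $l<u$. If $l\le\Phi\le u$ on every pair of choice functions, then $\eta_\cC(p)\ge(\Phi(p)-u)/(u-l)$. The same holds for pairs of linear orders and $\eta_\cL$.
\item $H_\cC$ and $H_\cL$ are nondecreasing in each argument.
\end{enumerate}
\end{lemma}

\begin{proof}
A representation with negative mass $\eta$ gives $\Phi(p)\le(1+\eta)u-\eta l$, which proves (1).

For (2), add an alternative $w$ to $X$. Map a function $g$ on edges to $\tilde g$, where $\tilde g(x,A\cup\{w\})=g(x,A)$, $\tilde g(w,\{w\})=g(X)$, and $\tilde g$ is zero elsewhere. This linear map preserves flows, values, and non-negativity. Applying it to the first argument of an admissible $q$ gives an admissible rule that agrees with $p$ on the old menus. Any representation of the new rule restricts to a representation of $p$ with no more negative mass.
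\end{proof}

The next lemma underlies all of our upper bounds.

\begin{lemma}\label{lem:decomp}
Let $F$ be a union of full paths. For each node $A$ on these paths, choose a path $U_A$ in $F$ from $X$ to $A$, and a path $V_A$ in $F$ from $A$ to $\emptyset$. Put $P_A=U_A+V_A$. For $e=(x,A)\in F$, put $P_e=U_A+e+V_{A\setminus\{x\}}$. Then every flow $g$ vanishing outside $F$ satisfies
\[
g=\sum_{e\in F}g(e)P_e-\sum_{A\ne X,\emptyset}g(A)P_A,
\]
where the second sum is over nodes on the paths of $F$.
\end{lemma}

\begin{proof}
Expand the first sum. The middle terms add up to $g$. The coefficient of $U_A$ is the outflow at $A$, and the coefficient of $V_A$ is the inflow at $A$. Both equal $g(A)$ when $A\ne X,\emptyset$. The paths $U_X$ and $V_\emptyset$ are empty, while $U_\emptyset$ and $V_X$ have coefficient zero.
\end{proof}

For the lower bounds we assemble admissible rules from pieces of flows.

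\begin{lemma}\label{lem:glue}
Let $G$ be a finite abelian group, let $I$ and $J$ be finite nonempty sets, and let $r:I\times J\to G$. Let $g_{i,a}$ and $g'_{j,b}$ be non-negative functions on the edges for $X$ and $Y$, respectively. Suppose that $\sum_ig_{i,r(i,j)-b}$ is a unit flow for every $(j,b)\in J\times G$, and that $\sum_jg'_{j,r(i,j)-a}$ is a unit flow for every $(i,a)\in I\times G$. Then
\[
q=\frac1{|G|}\sum_{i,j}\ \sum_{a+b=r(i,j)}g_{i,a}\otimes g'_{j,b}
\]
defines an admissible rule, with $q_1=|G|^{-1}\sum_{i,a}g_{i,a}$ and $q_2=|G|^{-1}\sum_{j,b}g'_{j,b}$.
\end{lemma}

\begin{proof}
We have $q(e,\cdot)=|G|^{-1}\sum_{i,a}g_{i,a}(e)\sum_jg'_{j,r(i,j)-a}$. This is a non-negative flow, and its value is the stated $q_1(e)$. The other argument is symmetric. For any fixed $j$, the stated $q_1$ is the average over $b$ of the unit flows $\sum_ig_{i,r(i,j)-b}$. So it has value one, and Lemma~\ref{lem:flow} applies.
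\end{proof}

The last lemma provides pieces that carry one of $R^L$ answers in $2L-1$ steps of a ranking.

\begin{lemma}\label{lem:code}
Let $L,N,R$ be positive integers, let $|X|=(2L-1)N$, and let $G=\Z_R^L$. There are non-negative functions $g_{i,a}$ on edges, for $i\in[N]$ and $a\in G$, disjoint sets of edges $E_1,\dots,E_N$, and a labeling $\lambda:\bigcup_iE_i\to G$ with the following properties.
\begin{enumerate}
\item $\sum_ig_{i,a_i}$ is a unit flow for every $(a_1,\dots,a_N)\in G^N$.
\item Every full path has exactly one edge in each $E_i$, and $g_{i,a}(E_{i'})=\one\{i=i'\}$.
\item $g_{i,a}(\{e\in E_i:\lambda(e)\ne a\})\le\delta_i$, where $\delta_i=4LR\big(\frac1i+\frac1{N-i+1}\big)$.
\end{enumerate}
In particular, the average $\bar\delta$ of the $\delta_i$ is at most $8LR(1+\ln N)/N$.
\end{lemma}

\begin{proof}
We first work in the graph of a set $Z$ with $N$ elements. Fix $i\in[N]$, and put $h=N-i+1$ and $\theta=1/h+1/i$. There are $h\binom Nh=i\binom N{h-1}$ edges from sets of size $h$ to sets of size $h-1$. Consider the probability distributions on these edges under which each endpoint is uniformly distributed. They form a nonempty polytope, defined by non-negativity and $\binom Nh+\binom N{h-1}$ equations. A vertex $\gamma$ of this polytope has at most that many positive entries. So $\gamma$ is supported on at most a fraction $\theta$ of these edges.

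Make $2R$ copies of $\gamma$ by applying independent, uniformly random permutations of $Z$. Each copy lies in the same polytope. Permutations act transitively on the edges under consideration, so a given edge is in the support of a given copy with probability at most $\theta$. Define the \emph{overlap} of a copy to be the mass it puts on the union of the supports of the others. Its expectation is at most $2R\theta$. In some realization the overlaps therefore sum to at most $4R^2\theta$, and then at least $R$ copies have overlap at most $4R\theta$.

Keep $R$ such copies and call them $\gamma_{i,b}$, for $b\in\Z_R$. Give an edge the label $b$ if $\gamma_{i,b}$ is the only retained copy whose support contains it. Label the other edges arbitrarily. An edge drawn from $\gamma_{i,b}$ has label $b$ with probability at least $1-4R\theta$.

Now identify $X$ with $Z\times[2L-1]$. For subsets $S_1,\dots,S_L$ of $Z$, put
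\[
A(S_1,\dots,S_L)=\bigcup_{u=1}^L\big(S_u\times\{u\}\big)\ \cup\ \bigcup_{u=1}^{L-1}\big(S_u\times\{L+u\}\big).
\]
Given $i$ and $a\in G$, draw edges $(z_u,S_u)$ from $\gamma_{i,a_u}$, independently for $u\in[L]$. Starting from $A(S_1,\dots,S_L)$, remove in turn
\[
(z_1,1),\ \dots,\ (z_L,L),\ (z_1,L+1),\ \dots,\ (z_{L-1},2L-1).
\]
This random path ends at $A(S_1\setminus\{z_1\},\dots,S_L\setminus\{z_L\})$. Let $g_{i,a}(e)$ be the probability that it uses $e$.

Whatever $a$ is, the starting node is built from independent uniform sets of size $N-i+1$, and the final node from independent uniform sets of size $N-i$. So the distribution of the final node for $i$ equals that of the starting node for $i+1$. The path starts at $X$ when $i=1$ and ends at $\emptyset$ when $i=N$. This proves (1).

Let $E_i$ consist of all edges leaving nodes of size $(2L-1)(N-i+1)-(L-1)$. The $L$th edge of the random path lies in $E_i$, and its other edges lie in none of these sets. This proves (2).

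The $L$th edge determines every $(z_u,S_u)$. For $u<L$, layer $L+u$ of the node it leaves is $S_u$, and layer $u$ is $S_u\setminus\{z_u\}$. Layer $L$ is $S_L$, and the edge removes $(z_L,L)$. Let $\lambda$ assign to this edge the vector of labels of the $(z_u,S_u)$, and define $\lambda$ arbitrarily on the rest of $E_i$. A union bound over $u$ gives (3).
\end{proof}

\section{Omitted Proofs}

\subsection{Theorem \ref{thm:marg}}
\begin{proof}
Take $F$ to be the set of all edges in Lemma~\ref{lem:decomp}. For $e=(x,A)$, put $T_e=P_e-P_A$ if $A\ne X$, and $T_e=P_e$ if $A=X$. The lemma says that $g=\sum_eg(e)T_e$ for every flow $g$. Define $T'_{e'}$ in the same way for $Y$. By Lemma~\ref{lem:flow}, we may apply this identity to each argument of $q$, which gives
\[
q=\sum_{e,e'}q(e,e')\,T_e\otimes T'_{e'}.
\]
This is a representation by pairs of orders, with total variation at most $4\sum|q(e,e')|$.

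By M\"obius inversion, $|q(x,y|A,B)|\le\sum_{A'\supseteq A}\sum_{B'\supseteq B}p(x,y|A',B')$. For each $x\in A'$, there are $2^{|A'|-1}$ sets $A$ with $x\in A\subseteq A'$. Hence
\[
4\sum_{e,e'}|q(e,e')|\le4\sum_{A'\neq\emptyset}\ \sum_{B'\ne\emptyset}2^{|A'|-1}2^{|B'|-1}=(3^n-1)(3^m-1).
\]
This proves (1).

For (2), let $p$ be the rule of Example~\ref{ex:parity}. It is stochastically separable by construction. The paths of an order and of its reverse meet only at $X$ and $\emptyset$. Their union contains no other full path, so each marginal has a unique representation.

Let $x_0$ be the best alternative in the first agent's fixed order, and define
\[
\phi(\rho)=\sum_{A\ni x_0}(-2)^{|A|-1}\rho(x_0,A).
\]
An order that ranks $j$ alternatives below $x_0$ has $\phi=(1-2)^j=\pm1$. On heads, the agent chooses $x_0$ from exactly those menus containing it that have odd size. On tails, she chooses it from those of even size and from $\{x_0\}$. The two values of $\phi$ are therefore
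\[
\frac{3^{n-1}+(-1)^{n-1}}2\ge3^{n-2}\qquad\text{and}\qquad1-\frac{3^{n-1}-(-1)^{n-1}}2\le-3^{n-2}.
\]
Define $\phi'$ in the same way for $Y$, and let $\Phi=\phi\otimes\phi'$. Then $\Phi=\pm1$ on pairs of orders, while $\Phi(p)\ge3^{n+m-4}$. Lemma~\ref{lem:test} gives the result.
\end{proof}

\subsection{Theorem \ref{thm:upper}}
\begin{proof}
Let $F$ be the support of the unit flow $q_1$. It is a union of full paths. For $e\notin F$, the flow $q(e,\cdot)$ is non-negative with value zero, so it vanishes. At each menu $A$ with $q_1(A)>0$, choose an outgoing edge $e_A$ that maximizes $q_1$. In Lemma~\ref{lem:decomp}, let each $V_A$ follow these chosen edges, and choose the $U_A$ arbitrarily in $F$. Applying the lemma to every $q(\cdot,e')$ gives
\[
q=\sum_{e\in F}P_e\otimes q(e,\cdot)-\sum_{A\ne X,\emptyset}P_A\otimes q(A,\cdot),
\]
where $q(A,\cdot)$ is the sum of $q(e,\cdot)$ over the edges leaving $A$.

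We cancel each term of the second sum against one term of the first. Suppose $A$ is not a merge set. Then $F$ contains exactly one path from $X$ to $A$, and its last edge $e$ is the only edge of $F$ entering $A$. So $P_e=P_A$ and $q(e,\cdot)=q(A,\cdot)$, and the two terms cancel completely. Suppose instead that $A$ is a merge set. Then $P_{e_A}=P_A$, and we cancel the term for $e_A$. The edge $e_A$ leads to a merge set or to $\emptyset$, so no term is used twice.

Let $E^+\subseteq F$ be the set of edges whose terms were not used. Let $E^-$ be the set of edges of $F$ that leave a merge set $A$ and differ from $e_A$. We obtain
\begin{equation}\label{eq:split}
q=\sum_{e\in E^+}P_e\otimes q(e,\cdot)-\sum_{e=(x,A)\in E^-}P_A\otimes q(e,\cdot).
\end{equation}
Each $q(e,\cdot)$ is a non-negative combination of full paths with total weight $q_1(e)$. So \eqref{eq:split} gives a representation with negative mass at most $q_1(E^-)=\kappa(p_1)$.

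A merge set has at most $n-2$ elements, and a merge set $A$ contributes at most $(1-1/|A|)q_1(A)$ to the index. Also $\sum_{|A|=j}q_1(A)=1$ for each $j\in[n]$. Hence $\kappa(p_1)\le\sum_{j=2}^{n-2}(1-1/j)$. Exchanging the agents completes the proof.
\end{proof}

\subsection{Proposition \ref{prop:zero}}
\begin{proof}
Theorem~\ref{thm:upper} shows that (2) implies (3), and (3) clearly implies (4). Let $f$ be the unit flow of $\rho$. Call a path \emph{supported} if $f$ is positive on all its edges.

Assume (2), so that only one supported edge leaves each merge set. Given a supported full path, let $A$ be its last menu that is not a merge set, and let $e$ be its edge leaving $A$. No other supported full path contains $e$, because the route to $A$ is unique and the route after $e$ is forced. Every representation must therefore give this path the weight $f(e)$, and must give unsupported paths no weight. This proves (1).

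Now suppose (2) fails. There is then a menu $A$ with two distinct supported paths $U^0,U^1$ from $X$ to $A$, and two distinct supported paths $V^0,V^1$ from $A$ to $\emptyset$. Put $f^*=\frac12(U^0+U^1+V^0+V^1)$, and choose $\varepsilon>0$ with $\varepsilon f^*\le f$. Write $f-\varepsilon f^*=\sum_P\mu(P)P$, where $\mu\ge0$ has total weight $1-\varepsilon$. The two ways of pairing $U^0,U^1$ with $V^0,V^1$ give different representations of $\rho$, so (1) fails.

Apply Lemma~\ref{lem:glue} with $G=\Z_2$ and $I=J=\{1,2\}$. Give both agents the pieces $g_{1,a}=U^a$ and $g_{2,a}=V^a$. Let $r(2,1)=1$, and let $r$ be zero elsewhere. This gives an admissible $q^*$ with both marginals equal to $f^*$. Hence
\[
q=\varepsilon q^*+\sum_P\mu(P)\,P\otimes P
\]
defines an admissible rule $p$ with $p_1=p_2=\rho$.

Choose a two-element menu $A_1\subseteq X\setminus A$ that $U^0$ and $U^1$ rank differently. Label its elements by $\Z_2$ so that $U^a$ ranks $a$ first. Choose and label $A_2\subseteq A$ in the same way, using $V^0$ and $V^1$. Let $\Phi$ be the sum over $i,j$ of the probability that the choices from $(A_i,A_j)$ have labels summing to $r(i,j)$. This is the functional of \citet{chsh}.

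Adding the four equations shows that a pair of choice functions violates an odd number of them. So $1\le\Phi\le3$ on such pairs. A pair of identical orders satisfies the equations for $(1,1)$ and $(2,2)$, and so has $\Phi=3$. Under $q^*$ all four equations hold with probability one. Thus $\Phi(p)=3+\varepsilon$, and Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:chsh}
\eta_\cC(p)\ge\varepsilon/2.
\end{equation}
So (4) fails.
\end{proof}

\subsection{Proposition \ref{prop:coef}}
\begin{proof}
Let $N=t+1$, $G=\Z_K$, $I=[N]$, $J=G^N$, and $r(i,j)=j_i$. Let $X=I\times G$, and rank the blocks $A_i=\{i\}\times G$ in a fixed order. Let $g_{i,a}$ be the path that starts after all earlier blocks have been removed, and removes $(i,a),(i,a+1),\dots,(i,a+K-1)$ in turn. Define $Y=J\times G$, its blocks $B_j$, and the pieces $g'_{j,b}$ in the same way.

Lemma~\ref{lem:glue} gives an admissible rule $p$. Its choices $(i,a)$ and $(j,b)$ from $(A_i,B_j)$ always satisfy $a+b=j_i$. Apart from $X$, only the $N-1$ nodes between blocks have more than one outgoing edge in the support of $q_1$. Hence $\kappa(p_1)\le t$.

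Let $\Phi$ be the probability that $a+b=j_i$ at $(A_i,B_j)$, summed over $i$ and averaged over $j$. Then $\Phi(p)=N$. Suppose that a pair of choice functions selects $(i,\alpha_i)$ from $A_i$ and $(j,\beta_j)$ from $B_j$. For each $j$,
\[
|\{i:\alpha_i+\beta_j=j_i\}|\le1+|\{(i,i'):i<i',\ j_i-\alpha_i=j_{i'}-\alpha_{i'}\}|.
\]
Averaging over $j$ gives $0\le\Phi\le1+\binom N2/K$. By Lemma~\ref{lem:test}, $1+\eta_\cC(p)\ge N/(1+\binom N2/K)$. Now take $K$ large.
\end{proof}

\subsection{Theorem \ref{thm:main}}
The upper bounds in all three parts follow from Theorem~\ref{thm:upper}. For the rule in Example~\ref{ex:fishburn}, we may take $\varepsilon=1$ in \eqref{eq:chsh}. Together with Lemma~\ref{lem:test}(2), this proves part (3). By the same lemma, for parts (1) and (2) it suffices to construct rules with at most $n$ alternatives for each agent.

\begin{proof}[Proof of part (1)]
Apply Lemma~\ref{lem:code} to both agents, with $L=2$, $N=\lfloor n/3\rfloor$, and $R=\lfloor N/(\ln N)^2\rfloor$. Then $\bar\delta\to0$. The group $G$ has size $K=R^2$, where $K\le N^2$ and $K=N^{2-o(1)}$.

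Fix $\varepsilon>0$, and let $w=\lceil(4+\varepsilon)N\rceil$. Draw the values of $r:[N]^2\to G$ independently and uniformly. The probability that some $\alpha,\beta\in G^N$ satisfy at least $w$ of the equations $\alpha_i+\beta_j=r(i,j)$ is at most
\[
K^{2N}\binom{N^2}{w}K^{-w}\le N^{4N}\Big(\frac NK\Big)^w=N^{4N-(1-o(1))w}.
\]
Here we used $\binom{N^2}w\le(3N^2/w)^w\le N^w$. The bound tends to zero, so for large $n$ we can fix an $r$ for which there are no such $\alpha,\beta$.

By Lemma~\ref{lem:code}(1), Lemma~\ref{lem:glue} applies and gives an admissible rule $p$. Define
\[
\Phi=\sum_{i,j}\ \sum_{e\in E_i}\ \sum_{e'\in E_j}q(e,e')\,\one\{\lambda(e)+\lambda(e')=r(i,j)\}.
\]
A full path has one edge in each $E_i$, so its labels form a vector in $G^N$. Hence $0\le\Phi\le w$ on pairs of orders. For the rule $p$, the restriction of $q$ to $E_i\times E_j$ is a probability distribution, namely the restriction of $K^{-1}\sum_{a+b=r(i,j)}g_{i,a}\otimes g_{j,b}$. Under it, the labels sum to $r(i,j)$ with probability at least $1-\delta_i-\delta_j$. Lemma~\ref{lem:test} now gives
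\[
1+\eta_\cL(p)\ge\frac{(1-2\bar\delta)N^2}w=\frac{(1-o(1))\,n}{3(4+\varepsilon)}.
\]
Since $\varepsilon$ was arbitrary, part (1) follows.
\end{proof}

\begin{proof}[Proof of part (2)]
Fix integers $d\ge4$ and $s\ge1$, to be chosen in the last step.

\emph{Step 1: A sphere.} Put $M=2^d$, and let
\[
Q=\{0,\dots,M-1\}^d,\qquad Z=\{0,\dots,2M-1\}^d.
\]
Addition in $Z$ is coordinatewise modulo $2M$. Norms and inner products are computed over the reals. Let $T=|Q|=2^{d^2}$ and $K=2^{d^2-3d}$. The squared norm takes at most $dM^2\le2^{3d}$ values on $Q$. So there is an injection $\sigma:\Z_K\to Q$ whose values all have the same norm.

For each $a\in\Z_K$, fix a linear order $\rhd_a$ of $Z$ that ranks points by their inner product with $\sigma(a)$, largest first, with ties broken arbitrarily. A sum of two points of $Q$ involves no reduction modulo $2M$. Also $\langle\sigma(a),\sigma(a')\rangle<\langle\sigma(a),\sigma(a)\rangle$ whenever $a'\ne a$. Therefore
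\begin{equation}\label{eq:sphere}
\text{for every }v\in Q,\text{ the $\rhd_a$-best point of }v+\sigma(\Z_K)\text{ is }v+\sigma(a).
\end{equation}

\emph{Step 2: Orders and their pieces.} Let $X=Y=Z^{s+1}$ and $G=\Z_K^s$. Call a map $\alpha:Z^s\to G$ \emph{adapted} if, for each $t$, the coordinate $\alpha_t(i)$ depends only on $i_1,\dots,i_t$. Given an adapted $\alpha$, define the \emph{address} $i=i(z)\in Z^s$ of an alternative $z\in X$ recursively by
\[
i_1=z_1,\qquad i_{t+1}=z_{t+1}-\sigma(\alpha_t(i_1,\dots,i_t))\quad(1\le t<s).
\]
Then $\alpha_t(i(z))$ depends only on $z_1,\dots,z_t$. Set $\alpha_0=0$. If $z$ and $z'$ first differ in coordinate $t+1$, declare that $z\succ_\alpha z'$ when
\[
z_{t+1}\rhd_{\alpha_t(i(z))}z'_{t+1}.
\]
This is a lexicographic order in which the ranking of each coordinate depends on the earlier coordinates, so it is a linear order.

The weak lower contour set of $z$ depends on $\alpha$ only through $a=\alpha(i(z))$. Indeed, with $a_0=0$, it consists of $z$ and of those $z'$ for which $z_{t+1}\rhd_{a_t}z'_{t+1}$ at the first coordinate $t+1$ where they differ. Call this set $D(z,a)$.

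For $i\in Z^s$, $a\in G$, and $v\in Z$, put
\[
\psi(i,a,v)=\big(i_1,\ i_2+\sigma(a_1),\ \dots,\ i_s+\sigma(a_{s-1}),\ v+\sigma(a_s)\big).
\]
Let $g_{i,a}$ be the indicator of the set of edges $(z,D(z,a))$ with $z=\psi(i,a,v)$ for some $v\in Z$. Under an adapted $\alpha$, the alternatives with address $i$ are exactly the $\psi(i,\alpha(i),v)$, for $v\in Z$. Hence
\begin{equation}\label{eq:adapted}
\sum_{i\in Z^s}g_{i,\alpha(i)}\ \text{ is the path of $\succ_\alpha$, for every adapted $\alpha$.}
\end{equation}

\emph{Step 3: An admissible rule that always wins.} Take any functions $r_t:Z^t\times Z^t\to\Z_K$, for $t\in[s]$. For $i,j\in Z^s$, let $r(i,j)\in G$ have $t$th coordinate $r_t(i_1,\dots,i_t;j_1,\dots,j_t)$. The maps $i\mapsto r(i,j)-b$ and $j\mapsto r(i,j)-a$ are adapted. By \eqref{eq:adapted}, Lemma~\ref{lem:glue} applies with $I=J=Z^s$ and the same pieces for both agents. It gives an admissible rule $p$.

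For $i\in Q^s$, define the menu
\[
A_i=\{\psi(i,a,0):a\in G\}.
\]
The map $a\mapsto\psi(i,a,0)$ is injective, so we can regard a choice from $A_i$ as an answer $a\in G$.

Fix $a\in G$, and let $\alpha$ be the constant map with value $a$. The menu $A_i$ is a product set. By \eqref{eq:sphere}, its $\succ_\alpha$-best element is $\psi(i,a,0)$. So by \eqref{eq:adapted}, among all edges of all the pieces $g_{i',a}$ with $i'\in Z^s$, exactly one edge $(z,D)$ has $z\in A_i\subseteq D$. This edge belongs to $g_{i,a}$ and has $z=\psi(i,a,0)$. In other words, for $z\in A_i$,
\[
\sum_{D\supseteq A_i}g_{i',a}(z,D)=\one\{i'=i,\ z=\psi(i,a,0)\}.
\]
Substituting the formula of Lemma~\ref{lem:glue} into \eqref{eq:bm} gives, for $i,j\in Q^s$,
\begin{equation}\label{eq:win}
p\big(\psi(i,a,0),\psi(j,b,0)\,\big|\,A_i,A_j\big)=K^{-s}\,\one\{a+b=r(i,j)\}.
\end{equation}

\emph{Step 4: Separable choice functions rarely win.} Consider arbitrary maps $\alpha,\beta:Q^t\to\Z_K^t$, which need not be adapted. Let $\omega_t$ be the largest possible fraction of pairs $(i,j)\in Q^t\times Q^t$ that satisfy
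\[
\alpha_u(i)+\beta_u(j)=r_u(i_1,\dots,i_u;j_1,\dots,j_u)\quad\text{for all }u\le t.
\]
Put $\omega_0=1$. We choose $r_1,\dots,r_s$ in turn so that $\omega_t\le(3/K)^t$.

Given $r_1,\dots,r_{t-1}$, draw the values of $r_t$ independently and uniformly. Fix $\alpha$ and $\beta$. For each fixed value of $(i_t,j_t)$, at most a fraction $\omega_{t-1}$ of the pairs satisfy the first $t-1$ equations. So at most $\omega_{t-1}T^{2t}$ pairs do so in total. Each of them satisfies the last equation independently with probability $1/K$. If $W$ is the number of pairs that satisfy all $t$ equations, then
\[
\E\,2^W\le(1+1/K)^{\omega_{t-1}T^{2t}}\le2^{2\omega_{t-1}T^{2t}/K}.
\]
There are $K^{2tT^t}$ choices of $(\alpha,\beta)$. Summing over them and taking logarithms shows that some $r_t$ satisfies
\[
\omega_t\le\frac{2\omega_{t-1}}K+\frac{2t\log_2K}{T^t}.
\]
The last term is at most $K^{-t}$, because $2t\log_2K\le2td^2\le2^{3dt}=(T/K)^t$. Hence $\omega_t\le(2\cdot3^{t-1}+1)/K^t\le(3/K)^t$.

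Let $\Phi$ be the probability that the answers chosen from $(A_i,A_j)$ sum to $r(i,j)$, averaged over $i,j\in Q^s$. On pairs of choice functions, $0\le\Phi\le(3/K)^s$. By \eqref{eq:win}, $\Phi(p)=1$. Lemma~\ref{lem:test} gives
\[
1+\eta_\cC(p)\ge(K/3)^s\ge2^{s(d^2-3d-2)}.
\]

\emph{Step 5: Parameters.} Let $\ell=\log_2n$, $d=\lceil\ell^{1/3}\rceil$, and $s=\lfloor\ell/(d^2+d)\rfloor-1$. For large $n$ we have $d\ge4$ and $s\ge1$. Also $|X|=2^{(s+1)(d^2+d)}\le n$, and
\begin{align*}
s(d^2-3d-2)&=s(d^2+d)-s(4d+2)\\
&\ge\ell-2(d^2+d)-4\ell/d=\ell-(6+o(1))\ell^{2/3}.
\end{align*}
So $\eta_\cC(p)\ge n\cdot2^{-7\ell^{2/3}}$ for all sufficiently large $n$.
\end{proof}

\subsection{Theorem \ref{thm:many}}
\begin{proof}
For the upper bound, we show by induction on $k$ that an admissible rule has a representation with total variation at most $\prod_{u<k}2n_u$. For $k=1$, this is the decomposition of a unit flow into paths. For $k>1$, the derivation of \eqref{eq:split} is unchanged. Each $q(e,\cdot)/q_1(e)$, for $e\in F$, now defines an admissible rule for the other $k-1$ agents. Since $q_1(E^+)+q_1(E^-)\le2q_1(F)=2n_1$, the claim follows. Negative mass is at most half of total variation, which gives the stated bound.

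For the lower bound, we first assume that every $n_u$ is at least a constant $n_0$, which depends only on $k$.

\emph{Step 1: The game.} Put $L=2k(k+4)$. Let $N_u$ be the largest power of two with $(2L-1)N_u\le n_u$. Then $N_u\ge n_u/(4L)$, and $N_\ell$ divides $N_u$ for $\ell\le u$. Put $K_\ell=N_\ell^{k+4}$. Agent $u$ receives a question $i_u\in[N_u]$. Her answer $a_u$ has a coordinate $a_u^\ell\in\Z_{K_\ell}$ for each $\ell\le\min\{u,k-1\}$. For each $\ell<k$ we impose the equation
\begin{equation}\label{eq:game}
\sum_{u\ge\ell}a_u^\ell=r_\ell(i_\ell,\xi),\qquad\text{where }\xi=(i_u\bmod N_\ell)_{u>\ell}.
\end{equation}

To choose $r_\ell$, write $N=N_\ell$ and $K=K_\ell$. For $S\subseteq[N]$ and $\alpha:S\to\Z_K$, put
\[
h(\xi)=\max_{b\in\Z_K}|\{i\in S:\alpha(i)+b=r_\ell(i,\xi)\}|,\qquad h^*(\xi)=h(\xi)\one\{h(\xi)\ge3\}.
\]
We claim that some $r_\ell$ satisfies
\begin{equation}\label{eq:load}
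\sum_\xi h^*(\xi)\le6|S|\quad\text{for all $S$ and $\alpha$.}
\end{equation}
Draw its values independently and uniformly. For fixed $S$ and $\alpha$, we have $\Pr(h(\xi)\ge t)\le N^tK^{1-t}$, so
\[
\E\,K^{h^*(\xi)/3}\le1+\sum_{t\ge3}N^tK^{1-2t/3}\le1+2N^3/K.
\]
There are at most $N^k$ values of $\xi$, and the $h^*(\xi)$ are independent. Hence $\E\,K^{\sum_\xi h^*(\xi)/3}\le\exp(2/N)\le3$. By Markov's inequality, the inequality in \eqref{eq:load} fails for this $S$ and $\alpha$ with probability at most $3K^{-2|S|}$. It cannot fail for empty $S$, and there are at most $(NK)^j$ pairs $(S,\alpha)$ with $|S|=j$. The total probability of failure is at most $3\sum_{j\ge1}(N/K)^j<1$, which proves the claim.

\emph{Step 2: Deterministic answers.} Suppose that each agent's answer is a fixed function of her question. For sets $S_u\subseteq[N_u]$, let $W_\ell(S_\ell,\dots,S_k)$ count the tuples in $S_\ell\times\dots\times S_k$ at which equations $\ell,\dots,k-1$ hold. We show by downward induction that
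\[
W_\ell(S_\ell,\dots,S_k)\le(6k)^{k-\ell}N_k\sum_{u\ge\ell}\frac{|S_u|}{N_u}.
\]
For $\ell=k$, both sides equal $|S_k|$. For $\ell<k$, define $h$ and $h^*$ from $S_\ell$ and the $\ell$th coordinate of agent $\ell$'s answers. A tuple $(i_{\ell+1},\dots,i_k)$ with residue vector $\xi$ satisfies equation $\ell$ for at most $h(\xi)\le2+h^*(\xi)$ values of $i_\ell\in S_\ell$.

Restricting $S_u$ to one residue class modulo $N_\ell$ leaves at most $N_u/N_\ell$ elements. So by induction, at most $(6k)^{k-\ell-1}kN_k/N_\ell$ tuples with a given residue vector satisfy the later equations. By \eqref{eq:load},
\[
W_\ell(S_\ell,\dots,S_k)\le2W_{\ell+1}(S_{\ell+1},\dots,S_k)+(6k)^{k-\ell}N_k\frac{|S_\ell|}{N_\ell}.
\]
This completes the induction. In particular, all the equations hold on at most $k(6k)^{k-1}N_k$ profiles of questions.

\emph{Step 3: An admissible rule.} By Lemma~\ref{lem:test}(2), we may give agent $u$ exactly $(2L-1)N_u$ alternatives. Apply Lemma~\ref{lem:code} with $R=\lceil\sqrt{N_u}\rceil$ to obtain pieces $g^u_{i,a}$, sets $E_i^u$, and a labeling. Agent $u$ has at most $N_u^{k(k+4)}\le R^L$ possible answers, so we identify her answers with elements of $\Z_R^L$. We replace any label that is not an answer by a fixed answer. If $n_0$ is large enough, then $\bar\delta\le1/(2k)$ for every agent. Define
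\[
q=\sum_{(i_1,\dots,i_k)}\E\big[g^1_{i_1,a_1}\otimes\dots\otimes g^k_{i_k,a_k}\big],
\]
where $(a_1,\dots,a_k)$ is uniform among the solutions of all the equations \eqref{eq:game} at the given questions.

The distribution of the answers of the agents other than $u$ does not depend on $i_u$. Indeed, different equations involve different variables. In an equation $\ell\le u$, the variables other than $a_u^\ell$ are independent and uniform. An equation $\ell>u$ does not involve $i_u$.

Now fix the questions and answers of the other agents. The equations then determine $a_u$ as a function of $i_u$. The sum over $i_u$ of the $u$th factor is therefore a unit flow, by Lemma~\ref{lem:code}(1). So $q$ is a non-negative flow in each argument. By Lemma~\ref{lem:code}(2), the value of a non-negative flow for agent $u$ equals its mass on $E_1^u$, and $q$ has mass one on $E_1^1\times\dots\times E_1^k$. Hence $q$ defines an admissible rule $p$, by Lemma~\ref{lem:flow}.

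For each profile of questions, take the $q$-mass of those tuples in $E^1_{i_1}\times\dots\times E^k_{i_k}$ whose labels solve all the equations. Let $\Phi$ be the sum of these masses. A union bound over agents gives $\Phi(p)\ge\frac12N_1\cdots N_k$. On profiles of orders, Step 2 gives $0\le\Phi\le k(6k)^{k-1}N_k$. Hence
\[
1+\eta_\cL(p)\ge\frac{N_1\cdots N_{k-1}}{2k(6k)^{k-1}}\ge\frac{n_1\cdots n_{k-1}}{2k(24kL)^{k-1}}.
\]

\emph{Step 4: Small sets of alternatives.} Choose $n_0$ large enough for every number of agents up to $k$. Adding an agent who maximizes a fixed order cannot lower $\eta_\cL$, because she can be summed out of any representation. If at least two agents have $n_u\ge n_0$, we apply the construction to those agents and give fixed orders to the rest. This loses a factor of at most $n_0^k$. Otherwise $n_1\cdots n_{k-1}\le n_0^k$. In both cases, $1+H_\cL\ge c\,n_1\cdots n_{k-1}$ for some $c>0$ that depends only on $k$. Finally, $H_\cL\ge1/2$ by Theorem~\ref{thm:main}(3) and Lemma~\ref{lem:test}(2). So $H_\cL\ge(1+H_\cL)/3$, and we may take $c_k=c/3$.
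\end{proof}

\end{document}
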